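\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\l{\lambda}
\def\f{\varphi}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\vol{\operatorname{vol}}
\def\tr{\operatorname{tr}}

\begin{document}
\title{Limit laws for multivariate exponential families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exponential tilting moves a distribution into its own tail. On the line, Balkema, Kl\"uppelberg and Resnick showed that normalized tilts can converge only to a normal or a gamma law. In higher dimensions there are many more candidates, among them the Wishart laws and products of gamma laws. This paper finds all limit laws, in every dimension, for vectors with light tails and for vectors whose support lies in no halfspace. In each case the list consists of the Gaussian law and a single one-parameter family. No density, symmetry or regular variation is assumed, and the normalizations are arbitrary affine maps.
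\end{abstract}

\noindent{\bf Key words:} Convergence of types; exponential family; Hessian metric; Legendre transform; light tails

\noindent{\bf 2020 MSC:} 60F05, 60E10, 62E20, 52A41

\section{Introduction}

This paper determines which distributions can arise when a random vector is tilted far out into its tails. Call a random vector \emph{non-degenerate} if it is not concentrated on a hyperplane. Let $Z$ be such a vector in $\R^d$, with cumulant generating function (cgf) $\kappa(\l)=\log\E e^{\l\cdot Z}$. We assume that $\Lambda=\{\kappa<\infty\}$ is open. The exponential family of $Z$ consists of the tilts $Z_\l$, $\l\in\Lambda$, given by
\[\P\{Z_\l\in dz\}=e^{\l\cdot z-\kappa(\l)}\P\{Z\in dz\}.\]
Their means fill out $M$, the interior of the convex hull of the support of $Z$. Saddlepoint approximation and importance sampling both work with $Z_\l$ for extreme $\l$, so one wants to know what this vector looks like. Write $\l\to\partial\Lambda$ if $\l$ leaves every compact subset of $\Lambda$. For $\Lambda=\R^d$ this means $|\l|\to\infty$. We ask for which non-degenerate vectors $Y$ there are invertible affine maps $\alpha_\l$ such that
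\begin{equation}\label{lim}
\alpha_\l(Z_\l)\Rightarrow Y\qquad\l\to\partial\Lambda.
\end{equation}

For $d=1$ the answer dates from 1999. Balkema, Kl\"uppelberg and Resnick \cite{BKR99} proved that at either end of $\Lambda$ the limit is normal or an affine image of a gamma variable. In \cite{BKR01} they took up the multivariate theory and studied the \emph{stable} families, whose members are all affine images of each other. A stable family is trivially its own limit, and in high dimensions there are very many. The question is which of them can describe the tails of an ordinary vector, say a bounded or a light-tailed one.

The multivariate convergence theorems known to us go in the opposite direction. They start from a regular density and compute the limit. Barndorff-Nielsen and Kl\"uppelberg \cite{BK} obtain Gaussian limits for a class of log-concave densities, and Zaigraev and Nagaev \cite{ZN} obtain gamma-like limits for a class of densities with bounded $\Lambda$. To our knowledge the list of possible limits has not been found for any $d\ge2$, either for $\Lambda=\R^d$ or for bounded $\Lambda$. We settle both cases.

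Let $U$ be standard normal in $\R^{d-1}$, and let $\Gamma_a$ be an independent standard gamma variable with shape parameter $a$, where $\Gamma_0=0$.

\begin{theorem}\label{main}
Let $d\ge2$, and suppose that \eqref{lim} holds with $Y$ non-degenerate.
\begin{itemize}
\item[\rm(i)] If $\Lambda=\R^d$, then $Y$ is Gaussian or an affine image of
\begin{equation}\label{pg}
\bigl(U,\ \tfrac12|U|^2+\Gamma_a\bigr)\qquad\text{for some }a\ge0.
\end{equation}
In the second case $Z$ is bounded.
\item[\rm(ii)] If $M=\R^d$, in particular if $\Lambda$ is bounded, then $Y$ is Gaussian or an affine image of
\begin{equation}\label{ng}
\bigl(\sqrt{\Gamma_c}\,U,\ \Gamma_c\bigr)\qquad\text{for some }c>0.
\end{equation}
In the second case $\Lambda$ is bounded.
\end{itemize}
Every law in these two lists occurs.
\end{theorem}

In particular an unbounded light-tailed vector can only have a Gaussian limit. For $a=1$ the law \eqref{pg} has density proportional to $e^{-v}$ on the paraboloid $\{v>|u|^2/2\}$, and for $a=0$ it lives on the boundary of this set. The laws \eqref{ng} appear among the gamma-Gaussian families of Casalis \cite{C}.

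We derive Theorem~\ref{main} from a more general result on convex functions, Theorem~\ref{entire}. There are four steps.
\begin{itemize}
\item The cgf, rescaled around $\l$, converges to a function with a transitive group of affine symmetries.
\item Such functions have a simple normal form. These two steps apply to every open $\Lambda$.
\item If $\Lambda=\R^d$ and the limit is not quadratic, a descent argument shows that $\kappa$ is Lipschitz. A comparison of volumes then leaves one normal form.
\item The Legendre transform turns (ii) into a problem of the same kind as (i).
\end{itemize}
The local norms and inscribed ellipsoids used below come from the theory of self-concordant functions \cite{NN}. Affine rescaling near the boundary of a convex set goes back to Benz\'ecri \cite{Be}. The second step is a direct version of part of the structure theory of Vinberg \cite{V} and Shima \cite{S}, and we prove what we need of it. The main new work is the third step.

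Section~2 translates \eqref{lim} into a statement about convex functions, and Section~3 derives the normal form. Section~4 contains the global argument and the proof of Theorem~\ref{main}. The examples in Section~5 show that the theorem is sharp. Two auxiliary results are proved in the appendix.

\section{Convergence in type}

In this section we replace the tilts by their cgfs, and show that the limit function looks the same from each point of its domain.

\subsection{Heuristics}

Let $Z$ be uniform on a convex body. For large $\l$ the tilt lives on a cap with depth of order $1/|\l|$. If the body is a ball, the caps have width of order $|\l|^{-1/2}$. After rescaling one sees a paraboloid, whatever the direction of $\l$. If the body is a cube, most directions point at a corner, where one sees an orthant. The directions normal to a face give a different picture. It is plausible that no body looks like the same corner from all directions, and the volume estimate in Section~4 confirms this. The harder task is to show that a non-Gaussian limit forces a light-tailed vector to live on a bounded set in the first place.

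\subsection{Potentials and frames}

We write $A'$ for the linear part of an affine map $A$, and $B$ for the closed unit ball. A \emph{potential} is a real-analytic function $\f$ on an open convex set $\Lambda$ whose Hessian $\f''$ is positive definite. It defines the local norms $\|u\|_\l=\f''(\l)[u,u]^{1/2}$. A \emph{frame} at $\l$ is an affine map $A$ with $A0=\l$ and $\|A'\xi\|_\l=|\xi|$ for all $\xi$. Put
\[\f_A(\xi)=\f(A\xi)-\f(\l)-\nabla\f(\l)\cdot A'\xi.\]
This potential is \emph{standardized}: at the origin its value and gradient vanish and its Hessian is $I$. If $g$ is a frame for $\f_A$, then $(\f_A)_g=\f_{Ag}$.

\begin{definition}
A potential $\f$ on $\Lambda$ is \emph{attracted} to a standardized potential $\psi$, defined near the origin, if there are frames $A_\l$ at $\l\in\Lambda$ such that $\f_\l:=\f_{A_\l}\to\psi$ for $\l\to\partial\Lambda$, uniformly with all derivatives on some fixed ball around the origin.
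\end{definition}

\begin{proposition}\label{cgf}
If \eqref{lim} holds with $Y$ non-degenerate, then $\kappa$ is attracted to the cgf of an invertible affine image of $Y$.
\end{proposition}

The proof is in the appendix. The issue is to obtain exponential moments from weak convergence; for $d=1$ compare \cite{BKR99}.

Suppose $\f$ is attracted to $\psi$. Frames at the same point differ by an orthogonal map. Using the convergence outside a compact subset of $\Lambda$ and continuity on that subset, we find $r>0$ such that for every frame $A$, at any point of $\Lambda$,
\begin{equation}\label{dikin}
\f_A\text{ is defined on }2rB,\qquad \tfrac12I\le\f_A''\le2I\ \text{ on }2rB.
\end{equation}
We take $r$ so small that $\f_\l\to\psi$ holds on $2rB$. One consequence is
\begin{equation}\label{escape}
\l_n\to\partial\Lambda,\quad\|\mu_n-\l_n\|_{\l_n}\le r\qquad\Longrightarrow\qquad\mu_n\to\partial\Lambda.
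\end{equation}
Indeed $\|\l_n-\mu_n\|_{\mu_n}\le\sqrt2\,r$. So by \eqref{dikin} a limit point of $(\mu_n)$ in $\Lambda$ would give a limit point of $(\l_n)$ in $\Lambda$.

\subsection{Symmetries of the limit}

\begin{definition}
The \emph{symmetry group} $G$ of a potential $\psi$ on $\Omega$ consists of the affine maps $g$ with $g\Omega=\Omega$ for which $\psi\circ g-\psi$ is affine. The potential is \emph{homogeneous} if $G$ is transitive on $\Omega$.
\end{definition}

Symmetries preserve the local norms. If $\psi$ is standardized, they are the frames $g$ with $\psi_g=\psi$.

\begin{proposition}\label{global}
Let $\f$ be attracted to $\psi$. Then $\psi$ extends to a homogeneous potential on an open convex set $\Omega$ with the following properties.
\begin{itemize}
\item[\rm(a)] $\f_\l\to\psi$ with all derivatives, uniformly on compact subsets of $\Omega$.
\item[\rm(b)] $\psi\to\infty$ along every segment in $\Omega$ which ends in $\partial\Omega$.
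\item[\rm(c)] Let $\l_n\to\partial\Lambda$, $\xi_n\to\xi\in\Omega$ and $\mu_n=A_{\l_n}\xi_n$. Then $\mu_n\to\partial\Lambda$, and a subsequence of $A_{\l_n}^{-1}A_{\mu_n}$ converges to some $g\in G$ with $g0=\xi$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of points $\xi$ such that $A_\l\xi\to\partial\Lambda$ and such that, near $\xi$, $\f_\l$ converges with all derivatives to a function with positive definite Hessian. Call the limit $\psi$. Clearly $0\in\Omega$.

Let $\xi\in\Omega$ and $\mu=A_\l\xi$. The map $g_\l=A_\l^{-1}A_\mu$ is a frame for $\f_\l$ at $\xi$, and $(\f_\l)_{g_\l}=\f_\mu\to\psi$ on $2rB$. Since $\f_\l''(\xi)\to\psi''(\xi)>0$, every sequence $\l_n\to\partial\Lambda$ has a subsequence along which $g_\l$ converges to a frame $g$ for $\psi$ at $\xi$. Then $\psi_g=\psi$ near $0$. Along this subsequence $\f_\l$ converges with all derivatives on the ellipsoid $\{\eta:\|\eta-\xi\|_\xi<r\}$ to a potential. That potential is analytic and agrees with $\psi$ near $\xi$, so it does not depend on the subsequence. Together with \eqref{escape} this shows that the ellipsoid lies in $\Omega$. Hence $\Omega$ is open, $\psi$ is analytic, and (a) holds.

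Suppose $\xi+tu\in\Omega$ for $0\le t<1$ and $\xi+u\notin\Omega$. The inscribed ellipsoids give $\psi''(\xi+tu)[u,u]\ge r^2/(1-t)^2$, and (b) follows by integrating twice. On a segment between two points of $\Omega$ the convex functions $\f_\l$ are eventually uniformly bounded above. So by (b) the set $\Omega$ is convex.

If $g$ is a frame with $\psi_g=\psi$ near $0$, then by analyticity this equality holds on the convex set $\Omega\cap g^{-1}\Omega$. By (b) the two domains coincide, and so $g\in G$. This proves transitivity. For (c) use \eqref{escape} and repeat the argument for $g_\l$ with $\xi_n$ in place of $\xi$.
\end{proof}

\subsection{Duality}

Since $\Lambda$ is open, $\nabla\kappa$ is an analytic diffeomorphism of $\Lambda$ onto $M$; see Chapter~9 of \cite{BN}. Its inverse is the gradient of the Legendre transform $\kappa^*$, which is therefore a potential on $M$.

\begin{lemma}\label{dual}
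If $\kappa$ is attracted to $\psi$, then $\kappa^*$ is attracted to $\psi^*$.
\end{lemma}

\begin{proof}
Let $A$ be a frame for $\kappa$ at $\l$. Then $A^*z=\nabla\kappa(\l)+(A'^T)^{-1}z$ is a frame for $\kappa^*$ at $\nabla\kappa(\l)$, and the gradient of $(\kappa^*)_{A^*}$ is the inverse of $\nabla\kappa_A$. By the inverse function theorem these inverses converge with all derivatives on a fixed ball. Finally $\l\to\partial\Lambda$ if and only if $\nabla\kappa(\l)\to\partial M$.
\end{proof}

\section{Homogeneous potentials}

Throughout this section $\psi$ is a standardized homogeneous potential on $\Omega\subset\R^d$ which is not quadratic. We need a formula for $\psi$, and a description of the local norms along certain rays.

\subsection{The normal form}

Choose linear coordinates $\xi=(x,y)\in\R^k\times\R^\ell$ such that $\Omega=\R^k\times D$, where $D$ contains no line. The value $k=0$ is allowed. A homogeneous potential on a whole space is quadratic (Lemma~\ref{quad}), so $\ell\ge1$. The group $G$ permutes the fibres $\R^k\times\{y\}$ and acts transitively on $D$ by affine maps. With $h_D$ the support function of $D$, put
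\[\chi(y)=\log\int_{\R^\ell}e^{\eta\cdot y-h_D(\eta)}\,d\eta,\qquad\beta=\chi''.\]
The integral is finite for $y\in D$. Since $D$ contains no line, $h_D$ is finite on an open set, and so $\chi$ is a potential. An affine automorphism of $D$ changes $\chi$ by a constant. Hence $\nabla\chi$ and $\beta$ are $G$-invariant.

\begin{proposition}\label{normal}
There are orthonormal coordinates of this kind in which
\begin{equation}\label{form}
\psi(x,y)=\tfrac12x^TR(y)^{-1}x+\psi_0(y).
\end{equation}
Here $R(y)=I+R'[y]$ is an affine function with values in the symmetric matrices, positive definite on $D$. For some constant $C\ge1$,
\begin{equation}\label{comp}
C^{-1}\beta\le\psi_0''\le C\beta\qquad\text{on }D.
\end{equation}
\end{proposition}

\begin{proof}
A symmetry which maps one point of a fibre to another preserves that fibre. So $\psi(\cdot,y)$ is homogeneous on $\R^k$, and hence quadratic:
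\[\psi(x,y)=\tfrac12(x-x_0(y))^TR(y)^{-1}(x-x_0(y))+\psi_0(y),\]
with smooth $x_0$, $R$ and $\psi_0$. The Schur complement $S(\xi)[w,w]=\min_v\|(v,w)\|_\xi^2$ is $G$-invariant, as is $\beta$. By transitivity $C^{-1}\beta(y)\le S(x,y)\le C\beta(y)$ on all of $\Omega$. At $x=x_0(y)+R(y)z$ the form $S(x,y)$ is the Hessian in $y$ of
\[\min_x\{\psi(x,y)-z\cdot x\}=\psi_0(y)-z\cdot x_0(y)-\tfrac12z^TR(y)z.\]
For fixed $y$ this Hessian is a bounded polynomial in $z$, hence constant. So $x_0$ and $R$ are affine and $S=\psi_0''$. Also $x_0(0)=0$, since $\nabla\psi(0)=0$. Replace $x$ by $x-x_0(y)$, and then change $x$ and $y$ linearly so that $R(0)=I$ and $\psi_0''(0)=I$. The new coordinates are orthonormal because $\psi$ is standardized.
\end{proof}

Differentiating \eqref{form} twice gives, with $b=R(y)^{-1}x$,
\begin{equation}\label{norm}
\|(v,w)\|_{(x,y)}^2=(v-R'[w]b)^TR(y)^{-1}(v-R'[w]b)+\psi_0''(y)[w,w].
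\end{equation}

\subsection{Rays}

The vector field $e=-\beta^{-1}\nabla\chi$ on $D$ is $G$-invariant. So $\beta[e,e]$ is constant, and it is positive because $\chi$ is not constant. Let $J(y)$ denote the Jacobian matrix of $e$.

\begin{lemma}\label{rays}
Let $y\in D$ and $J=J(y)$. Then $J$ is a $\beta(y)$-orthogonal projection. For all $\tau>0$ the point $y_\tau=y+(\tau-1)e(y)$ lies in $D$, $e(y_\tau)=\tau e(y)$, and
\begin{equation}\label{scale}
\beta(y_\tau)[w,w]=\tau^{-2}\beta(y)[Jw,Jw]+\tau^{-1}\beta(y)[w-Jw,w-Jw].
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\beta e=-\nabla\chi$ gives
\begin{equation}\label{J}
\beta[Jv,w]=-\beta[v,w]-\chi'''[e,v,w].
\end{equation}
So $J$ is $\beta$-symmetric. Differentiating the constant $\beta[e,e]$ gives $\chi'''[v,e,e]+2\beta[Jv,e]=0$. With \eqref{J} this yields $Je=e$, and one more differentiation yields $\partial_eJ=J-J^2$. The functions $\tr J^2$ and $\tr J^3$ are invariant, hence constant. Therefore $J(J-J^2)$ and $J^2(J-J^2)$ have trace zero, and so has their difference $(J-J^2)^2$. By symmetry $J=J^2$. It follows that $J$ is constant along the flow of $e$.

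This flow exists for all time, since $e$ is invariant under a transitive group. Its orbits satisfy $\ddot y=Je=\dot y$. They are the rays $y_\tau$, with time $\log\tau$. Along them \eqref{J} reads $\tau\frac d{d\tau}\beta=-\beta(I+J)$, which gives \eqref{scale}.
\end{proof}

\subsection{Neutral directions}

As one moves down a ray, most vectors become longer in the local norm. The exceptions form the set
\[N=\{z\in\R^k:\ z^TR(y)z\text{ does not depend on }y\},\]
which we identify with $N\times\{0\}\subset\R^d$.

\begin{lemma}\label{neutral}
The set $N$ is a linear subspace. Let $\Pi$ be the orthogonal projection of $\R^d$ onto $N$. There is a non-zero $\xi_0\in N^\perp$ with $\xi_0+N\subset\Omega$ and the following property. If $g\in G$ and $g0=\xi_0+b$, with $b\in N$ and $|b|\le1$, then
\begin{equation}\label{expand}
|\Pi g'^{-1}u|=|\Pi u|,\qquad|g'^{-1}u|\ge8|u-\Pi u|\qquad u\in\R^d.
\end{equation}
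\end{lemma}

\begin{proof}
If $g\in G$ acts on $D$ by $\bar g$, and $g'$ acts on $\R^k\times\{0\}$ by the matrix $P$, then $R(\bar gy)=PR(y)P^T$. Hence the eigenvalues of $R(y)^{-1}R'[e(y)]$ do not depend on $y$, and the field of sets $N(x,y)=R(y)N\times\{0\}$ is $G$-invariant.

Put $e_0=e(0)$ and $y_\tau=(\tau-1)e_0$. An eigenvalue $\sigma$ of $R'[e_0]$ lies in $[0,1]$, because $R(y_\tau)>0$ for all $\tau>0$. The corresponding eigenvalue at $y_\tau$ is $\tau\sigma/(1+(\tau-1)\sigma)$. This is strictly increasing in $\tau$ unless $\sigma\in\{0,1\}$. So $R'[e_0]$ is an orthogonal projection.

Clearly $N\subset\ker R'[e_0]$. Conversely let $R'[e_0]z=0$. By homogeneity $D$ contains a $\beta(y)$-ball of fixed radius around each point $y$. So by \eqref{scale}, for any $w\in\R^\ell$ the point $y_\tau+w$ lies in $D$ when $\tau$ is large. Then
\[0<z^TR(y_\tau+w)z=|z|^2+z^TR'[w]z.\]
As $w$ is arbitrary, $z\in N$. Thus $N=\ker R'[e_0]$ is a subspace, and $R(y_\tau)$ equals $I$ on $N$ and $\tau I$ on its orthogonal complement in $\R^k$. By polarization $R'[w]b\perp N$ for $b\in N$.

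At $\xi=(b,y_\tau)$ with $b\in N$, formula \eqref{norm} becomes, for $u=(v,w)$,
\[\|u\|_\xi^2=|\Pi v|^2+\tau^{-1}\bigl|v-\Pi v-R'[w]b\bigr|^2+\psi_0''(y_\tau)[w,w].\]
By \eqref{comp} and \eqref{scale} this is at least $c_0\tau^{-1}|u-\Pi u|^2$ for $|b|\le1$ and $\tau\le1$, with a constant $c_0>0$. Fix $\tau<\min(1,c_0/64)$ and put $\xi_0=(0,y_\tau)$. Since $|g'^{-1}u|=\|u\|_\xi$, the inequality in \eqref{expand} follows. The formula also shows that $\Pi$ is the orthogonal projection onto $N(\xi)=N$ for the local norm at $\xi$. By invariance $\Pi g'=g'\Pi$, and so $|\Pi g'^{-1}u|=\|\Pi u\|_\xi=|\Pi u|$.
\end{proof}

\section{Potentials on the whole space}

So far the domain of $\f$ has played no role. We now take it to be $\R^d$. For $c>0$ define
\[\psi^c(x,y)=\frac{|x|^2}{2y}-c\log y\qquad x\in\R^{d-1},\ y>0.\]

\begin{theorem}\label{entire}
Let $\f$ be a potential on $\R^d$ which is attracted to $\psi$. Then one of the following holds.
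\begin{itemize}
\item[\rm(a)] $\psi$ is quadratic, and $\|\l\|_\l\to\infty$ for $|\l|\to\infty$.
\item[\rm(b)] There are $c>0$ and an affine bijection $T$ with $T0=(0,1)$ such that $\psi-\psi^c\circ T$ is affine. Moreover $\nabla\f$ is bounded, and $\|\l\|_\l^2\to c$ for $|\l|\to\infty$.
\end{itemize}
\end{theorem}

\subsection{Descent to a bounded set}

The rays of the limit $\psi$ end in singularities, and $\f$ has none. If we imitate such a ray for $\f$, we must therefore reach the bounded region where $\f$ does not yet resemble $\psi$. The difficulty is that errors in the neutral directions could accumulate and carry the path off to infinity. We prevent this by keeping the path inside one affine subspace. The tool is an invariant cone argument, as used in hyperbolic dynamics.

\begin{proposition}\label{descent}
Let $\f$ be a potential on $\R^d$ which is attracted to a non-quadratic $\psi$. Then $\nabla\f(\l)$ and $\|\l\|_\l$ are bounded on $\R^d$.
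\end{proposition}

\begin{proof}
Take $N$, $\Pi$ and $\xi_0$ from Lemma~\ref{neutral}, and fix $\delta\in(0,1/2)$ with $2\delta|\xi_0|\le1$. Call a subspace $F$ of dimension $d-\dim N$ \emph{good at} $\l$ if
\[|\Pi u|\le\delta|u|\qquad u\in A_\l'^{-1}F.\]
In that case $I-\Pi$ maps $A_\l'^{-1}F$ bijectively onto $N^\perp$. So $A_\l'^{-1}F$ contains a point $\xi=\xi_0+b$ with $b\in N$, and $|b|\le\delta|\xi|\le2\delta|\xi_0|\le1$. Put $\l^+=A_\l\xi$. Then $\l^+-\l\in F$.

We claim that there are constants $\rho$ and $C_1$ such that, whenever $|\l|>\rho$ and $F$ is good at $\l$,
\begin{gather}
\|\l^+-\l\|_\l\le C_1,\qquad|(\nabla\f(\l^+)-\nabla\f(\l))\cdot u|\le C_1\|u\|_\l\quad(u\in\R^d),\label{s1}\\
F\text{ is good at }\l^+,\qquad\|u\|_{\l^+}\ge2\|u\|_\l\quad(u\in F).\label{s2}
\end{gather}
The points $\xi$ lie in a fixed compact subset of $\Omega$, so \eqref{s1} follows from Proposition~\ref{global}(a). Put $g_\l=A_\l^{-1}A_{\l^+}$. Then \eqref{s2} says that
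\[|\Pi g_\l'^{-1}u|\le\delta|g_\l'^{-1}u|\quad\text{and}\quad|g_\l'^{-1}u|\ge2\]
for all unit vectors $u\in A_\l'^{-1}F$. Suppose this fails along a sequence $\l_n,F_n,u_n$ with $|\l_n|\to\infty$. By Proposition~\ref{global}(c) we may assume that $g_{\l_n}\to g$, with $g$ as in Lemma~\ref{neutral}, and that $u_n\to u$. Then $|\Pi u|\le\delta$, and \eqref{expand} gives $|g'^{-1}u|\ge4$ and $|\Pi g'^{-1}u|\le\delta$. Both inequalities hold strictly in the limit, a contradiction. This proves the claim.

Now let $|\l_0|>\rho$. The subspace $F=A_{\l_0}'N^\perp\ne\{0\}$ is good at $\l_0$. Keep this $F$, and put $\l_{j+1}=\l_j^+$ as long as $|\l_j|>\rho$. By \eqref{s2},
\begin{equation}\label{double}
\|u\|_{\l_i}\le2^{i-j}\|u\|_{\l_j}\qquad u\in F,\ i\le j.
\end{equation}
All steps lie in $F$, so $\|\l_{j+1}-\l_j\|_{\l_0}\le C_12^{-j}$. If the sequence were infinite it would converge in $\R^d$, and $\f''(\l_j)$ would be bounded. This contradicts \eqref{double}. Hence the sequence stops at a point $\l_n\in\rho B$.

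The vector $u=\l_0-\l_n$ lies in $F$, and $\|u\|_{\l_0}\le2C_1$. By \eqref{s1} and \eqref{double},
\[|(\nabla\f(\l_0)-\nabla\f(\l_n))\cdot u|\le C_1\sum_{j<n}2^{j-n}\|u\|_{\l_n}\le C_1\|u\|_{\l_n}.\]
Since $\f$, $\nabla\f$ and $\f''$ are bounded on $\rho B$, convexity gives
\[\f(\l_0)\le\f(\l_n)+\nabla\f(\l_0)\cdot u\le C_2(1+|\l_0|),\]
with $C_2$ independent of $\l_0$. A convex function with such a bound has a bounded gradient.

For any $\l$ and any $v\ne0$, relation \eqref{dikin} gives
\[\bigl(\nabla\f(\l+rv/\|v\|_\l)-\nabla\f(\l)\bigr)\cdot v\ge r\|v\|_\l/2.\]
Therefore $\|v\|_\l\le C_3|v|$ for all $\l$ and $v$. Finally $\|\l_0\|_{\l_0}\le\|u\|_{\l_0}+\|\l_n\|_{\l_0}\le2C_1+C_3\rho$.
\end{proof}

\subsection{Exclusion of corners}

\begin{proof}[Proof of Theorem~\ref{entire}]
Put $p_\l=A_\l^{-1}0$. Then $|p_\l|=\|\l\|_\l$ and $A_\l\xi=A_\l'(\xi-p_\l)$.

If $\psi$ is quadratic, then $\Omega=\R^d$ by Proposition~\ref{global}(b). Since $A_\l p_\l=0$, part (c) of that proposition shows that $p_\l$ has no finite limit point for $|\l|\to\infty$. This is case (a). From now on $\psi$ is not quadratic.

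\emph{Step 1: $D$ is a cone.} By Proposition~\ref{descent} there is a constant $C_0$ with $\|\mu\|_\mu^2\le C_0$ for all $\mu$. In particular $p_\l$ is bounded. Let $p=(x_p,y_p)$ be a limit point for $|\l|\to\infty$. Taking $\mu=A_\l\xi$ and passing to the limit gives $\|\xi-p\|_\xi^2\le C_0$ for all $\xi\in\Omega$. At $\xi=(R(y)b,y)$, by \eqref{norm}, this reads
\[(R(y_p)b-x_p)^TR(y)^{-1}(R(y_p)b-x_p)+\psi_0''(y)[y-y_p,y-y_p]\le C_0.\]
Since $b\in\R^k$ is arbitrary, $R(y_p)=0$. Replace $y$ by $y_\tau$ and let $\tau\to0$. By \eqref{comp} and \eqref{scale} the smallest eigenvalue of $\psi_0''(y_\tau)$ tends to infinity, so $y_\tau\to y_p$. Thus
\[e(y)=y-y_p\quad\text{for all }y\in D,\qquad J=I,\]
and $D$ is a cone with vertex $y_p$. Moreover $R(y_\tau)=\tau R(y)$, which forces $x_p=0$. So $p=(0,-e(0))$ is the only limit point, and $p_\l\to p$.

\emph{Step 2: $\ell=1$.} For $t>1$ we have $A_\l((1-t)p_\l)=t\l$. Hence, for $|\l|\to\infty$,
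\[A_\l'^T\f''(t\l)A_\l'\to\psi''((1-t)p)=\begin{pmatrix}t^{-1}I_k&0\\0&S_t\end{pmatrix},\qquad C_4^{-1}t^{-2}I_\ell\le S_t\le C_4t^{-2}I_\ell.\]
This follows from \eqref{comp}, \eqref{norm} and \eqref{scale}, and $C_4\ge1$ does not depend on $t$. Fix $t$ with $C_4^\ell<t^{1/4}$. Since $k+2\ell=d+\ell$, for all large $\l$
\[\det\f''(t\l)\le t^{-d-\ell+1/4}\det\f''(\l),\qquad\f''(t\l)\ge t^{-9/4}\f''(\l).\]
Iterating from a fixed annulus, we find positive constants such that on $\R^d$
\begin{equation}\label{decay}
\det\f''(\l)\le C_5(1+|\l|)^{-d-\ell+1/4},\qquad\f''(\l)\ge c_1(1+|\l|)^{-9/4}I.
\end{equation}

Let $K=\nabla\f(\R^d)$, a bounded open set, and let $K_s=\nabla\f(sB)$ for $s\ge1$. The map $\nabla\f$ is injective, so the first bound in \eqref{decay} gives
\[\vol(K\setminus K_s)=\int_{|\l|>s}\det\f''(\l)\,d\l\le C_6s^{-\ell+1/4}.\]
We also need a lower bound. By \eqref{dikin}, for $|z|<r/4$ the function $\f_\l(\xi)-z\cdot\xi$ is positive on the sphere $|\xi|=r$. It vanishes at $0$, so it has a critical point inside the sphere. Hence $K$ contains $\nabla\f(\l)+(A_\l'^T)^{-1}z$. The singular values of $A_\l'^{-1}$ are the square roots of the eigenvalues of $\f''(\l)$. So the second bound in \eqref{decay} gives
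\[K\supset K_s+c_2s^{-9/8}B.\]
Since $\vol K_s\ge\vol K_1>0$, the Brunn--Minkowski inequality yields $\vol(K\setminus K_s)\ge c_3s^{-9/8}$ with $c_3>0$. Letting $s\to\infty$ we get $\ell-1/4\le9/8$. So $\ell=1$.

\emph{Step 3: the formula.} Now $D$ is a halfline with endpoint $y_p$. Use the affine coordinate on $D$ which is $0$ at $y_p$ and $1$ at the origin, and call it $y$ again. Then $R(y)=yI$, and by \eqref{scale} $\beta(y)$ is a multiple of $y^{-2}$. The quotient $\psi_0''/\beta$ is $G$-invariant, hence constant. So $\psi_0''(y)=c/y^2$ for some $c>0$, and \eqref{form} differs from $\psi^c$ by an affine function. Finally $\|\l\|_\l^2=|p_\l|^2\to|p|^2=c$.
\end{proof}

\subsection{The limit laws}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{cgf} we may assume that $\kappa$ is attracted to the cgf $\psi$ of $Y$. If $\psi$ is quadratic then $Y$ is Gaussian. Suppose it is not.

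(i) Apply Theorem~\ref{entire} to $\kappa$. The set $M=\nabla\kappa(\R^d)$ is bounded, so $Z$ is bounded. An invertible affine image $(U,V)$ of $Y$ has cgf
\begin{equation}\label{pgcgf}
\frac{|x|^2}{2(1-t)}-c\log(1-t)
\end{equation}
near the origin. Thus $U$ is standard normal, $\Var V=c$, and $\Cov(V,U_i^2)=1$ for each $i$. It follows that
\[a:=c-\tfrac12(d-1)=\Var\bigl(V-\tfrac12|U|^2\bigr)\ge0.\]
For this $a$ the vector \eqref{pg} has cgf \eqref{pgcgf}, and hence has the law of $(U,V)$.

(ii) If $M\ne\R^d$, then some non-zero linear function of $Z$ is bounded above, and $\Lambda$ contains a ray. So a bounded $\Lambda$ does imply $M=\R^d$. Now let $M=\R^d$. By Lemma~\ref{dual} we may apply Theorem~\ref{entire} to $\kappa^*$ and $\psi^*$. The set $\Lambda=\nabla\kappa^*(\R^d)$ is bounded. The Legendre transform of $\psi^c$ is $-c\log(-v-|u|^2/2)$ plus a constant, and $\nabla\psi^c(0,1)=(0,-c)$. So, up to a linear change of variables and an affine term, $\psi$ equals
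\begin{equation}\label{ngcgf}
-c\log\bigl(1-t-\tfrac12|x|^2\bigr)
\end{equation}
near the origin. This is the cgf of \eqref{ng}.

A Gaussian vector $Z$ has $\Lambda=M=\R^d$ and a Gaussian limit. The other laws occur in Examples~\ref{ex1} and~\ref{ex2} below.
\end{proof}

Theorem~\ref{entire} also shows that the first two moments of the tilts identify the limit.

\begin{corollary}
In case {\rm(i)} of Theorem~\ref{main}, $\Var(\l\cdot Z_\l)$ tends to infinity if $Y$ is Gaussian, and to $a+(d-1)/2$ otherwise. In case {\rm(ii)}, $(\E Z_\l)^T(\Cov Z_\l)^{-1}\E Z_\l$ tends to infinity if $Y$ is Gaussian, and to $c$ otherwise.
\end{corollary}

\section{Examples}

The first two examples realize all the non-Gaussian laws in Theorem~\ref{main}. The last two show that its hypotheses cannot be dropped.

\begin{example}[Bounded vectors]\label{ex1}
For $a>0$ let $Z$ have density proportional to $(1-|z|^2)^{a-1}$ on the unit ball. For $a=0$ let $Z$ be uniform on the unit sphere. Put $c=a+(d-1)/2$. Each coordinate has density proportional to $(1-s^2)^{c-1}$ on $(-1,1)$, so
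\[\kappa(\l)=|\l|-c\log|\l|+\text{const}+o(1)\qquad|\l|\to\infty.\]
By symmetry take $\l=(0,\rho)$, and write $Z_\l=(X,W)\in\R^{d-1}\times\R$. The cgf of $(\sqrt\rho X,\rho(1-W))$ is $\rho t+\kappa(\sqrt\rho x,\rho(1-t))-\kappa(0,\rho)$. For $t<1$ it converges to \eqref{pgcgf} as $\rho\to\infty$.
\end{example}

\begin{example}[Exponential tails]\label{ex2}
Let $Z$ be $\sqrt{2\Gamma_c}$ times an independent standard normal vector in $\R^d$. Then $\kappa(\l)=-c\log(1-|\l|^2)$ on the open unit ball. Take $\l=(0,\rho)$, put $\delta=1-\rho^2$, and write $Z_\l=(X,W)$. The cgf of $(\sqrt{\delta/2}\,X,\delta W/2)$ is
\[-c\log\bigl(1-\rho t-|x|^2/2-\delta t^2/4\bigr).\]
It converges to \eqref{ngcgf} as $\rho\uparrow1$.
\end{example}

\begin{example}[Stable families]
Let $Z$ have independent standard exponential components. Every tilt is a linear image of $Z$, so \eqref{lim} holds with $Y=Z$. The domain of the cgf is an orthant, while for the laws in Theorem~\ref{main} it is the whole space, a halfspace or a paraboloid. Here neither $\Lambda$ nor $M$ is $\R^d$. The theorem shows that this law is not the limit of any family for which one of these sets is $\R^d$.
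\end{example}

\begin{example}[Limits along rays]
Let $Z$ be uniform on a cube, with independent components. If $\l$ tends to infinity along a ray on which no coordinate vanishes, the normalized tilts converge to a vector of independent exponential variables. Along a coordinate axis, $d-1$ components remain uniform. So convergence along almost every ray cannot replace \eqref{lim}.
\end{example}

\section{Conclusion}

The univariate alternative between normal and gamma limits survives in every dimension, provided that the canonical parameter or the mean ranges over the whole space. The gamma family splits into the two families \eqref{pg} and \eqref{ng}, whose cgfs have Legendre dual forms. Wishart laws of rank two or more, products of gamma laws, and all other stable laws are excluded.

Two questions are not settled here. If both $\Lambda$ and $M$ are proper subsets of $\R^d$, our results give only the normal form \eqref{form} for the limit. We have also not described the domains of attraction of the laws in Theorem~\ref{main}.

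\appendix
\section{Appendix}

\subsection{From weak convergence to cumulant generating functions}

\begin{proof}[Proof of Proposition~\ref{cgf}]
Since $Y$ is non-degenerate, a compactness argument gives $q\in(0,1)$ with $\P\{Y\in H\}<q$ for all hyperplanes $H$. Put $Y_\l=\alpha_\l(Z_\l)$. We claim that there is $\epsilon>0$ such that $\E e^{\xi\cdot Y_\l}\le1/q$ for $|\xi|\le\epsilon$ and all $\l$ outside some compact subset of $\Lambda$.

Suppose not. Then there are $\l_n\to\partial\Lambda$ and $\xi_n\to0$ such that $Y_n=Y_{\l_n}$ satisfies $\E e^{\xi_n\cdot Y_n}>1/q$. The moment generating function of $Y_n$ has an open domain, so by Fatou's lemma it is continuous as a map into $(0,\infty]$. After shrinking $\xi_n$ we may assume that $\E e^{\xi_n\cdot Y_n}=1/q$. Let $\tilde Y_n$ be the tilt of $Y_n$ by $\xi_n$. Its density with respect to the law of $Y_n$ tends to $q$ uniformly on compact sets. So its law converges vaguely to $q$ times the law of $Y$, and no subsequence is tight.

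The vector $\tilde Y_n$ is distributed like $\alpha_{\l_n}(Z_{\mu_n})$, where $\mu_n=\l_n+\alpha_{\l_n}'^T\xi_n$. Passing to a subsequence, either $\mu_n\to\partial\Lambda$ or $\mu_n\to\mu\in\Lambda$. Put $\gamma_n=\alpha_{\mu_n}\alpha_{\l_n}^{-1}$ in the first case and $\gamma_n=\alpha_{\l_n}^{-1}$ in the second. Then $\gamma_n(\tilde Y_n)$ converges in law, to $Y$ or to $Z_\mu$.

The sequence $(Y_n)$ is tight and the density tends to $q$, so $\gamma_n(Y_n)$ is tight as well. Hence the maps $\gamma_n$ are bounded: otherwise division by their norms would produce a non-zero affine map which vanishes at $Y$ almost surely. So we may assume $\gamma_n\to\gamma$. If $\gamma$ were invertible, $(\tilde Y_n)$ would be tight. Therefore the range of $\gamma$ lies in a hyperplane $H$, and $\gamma_n$ eventually maps any given ball into any given $\delta$-neighbourhood $H^\delta$ of $H$.

In the first case this gives $\P\{Y\in H\}\ge q$, contrary to the choice of $q$. In the second case $Z_{\mu_n}\to Z_\mu$ in total variation. With $H_n=\alpha_{\l_n}H$ we get, for every $s>0$,
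\[\limsup_n\P\{\tilde Y_n\in sB\setminus H_n\}\le\P\{Z_\mu\in H^\delta\setminus H\}\to0\qquad\delta\to0.\]
Hence $\P\{Y_n\in H_n\}\to1$. A subsequence of the hyperplanes $H_n$ then converges to a hyperplane which carries $Y$, again a contradiction. This proves the claim.

By the claim and \eqref{lim}, the moment generating functions of $Y_\l$ converge to that of $Y$ boundedly on a complex neighbourhood of the origin, and hence with all derivatives on a smaller one. In particular the means and covariances converge. So we may standardize $Y$ and all $Y_\l$ to have mean zero and covariance $I$. The cgf of $Y_\l$ is then $\kappa_{A_\l}$ for the frame $A_\l\xi=\l+\alpha_\l'^T\xi$.
\end{proof}

\subsection{Homogeneous potentials without boundary}

We use the theorem of J\"orgens, Calabi and Pogorelov \cite{P}: a smooth convex function on $\R^k$ whose Hessian has a constant positive determinant is a quadratic polynomial.

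\begin{lemma}\label{quad}
A homogeneous potential $\psi$ on $\R^k$ is quadratic.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is standardized. Put $L=\log\det\psi''$. The Legendre transform $\psi^*:\R^k\to[0,\infty]$ is finite near $0$, vanishes at $0$, and grows faster than any linear function. Let $g\in G$ with $g0=\xi$. Then $|\det g'|=e^{-L(\xi)/2}$, and $\psi_g=\psi$ gives
\[\psi^*(z)=\psi^*(x)+\psi(\xi)-\xi\cdot x\qquad\text{for }x=\nabla\psi(\xi)+(g'^T)^{-1}z.\]
So for $s>0$ and all $\xi$,
\[\int e^{s\xi\cdot x-s\psi^*(x)}dx=e^{s\psi(\xi)+L(\xi)/2}\int e^{-s\psi^*(z)}dz.\]
Let $X_s$ have density proportional to $e^{-s\psi^*}$, and put $Q_s=s\psi^*(X_s)$. Differentiating at $\xi=0$ gives
\[\E X_s=\nabla L(0)/(2s),\qquad s^2\Cov X_s=sI+L''(0)/2.\]
Differentiating the first identity in $s$ gives $\Cov(s\,v\cdot X_s,Q_s)=v\cdot\nabla L(0)/2$. The inequality $\psi^*(x/2)\le\psi^*(x)/2$ implies $\E e^{Q_s/2}\le2^k$, and so $\E Q_s^2\le2^{k+3}$. Apply the Cauchy--Schwarz inequality and let $s\to0$ to obtain
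\[(v\cdot\nabla L)^2\le2^{k+4}L''[v,v]\qquad v\in\R^k.\]
This holds at the origin, and by homogeneity everywhere. It says that the positive function $\exp(-2^{-k-4}L)$ is concave on $\R^k$. Hence $L$ is constant, and $\psi$ is quadratic.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKR99} A.~A. Balkema, C. Kl\"uppelberg and S.~I. Resnick. Limit laws for exponential families. \emph{Bernoulli} 5 (1999), 951--968.
\bibitem{BKR01} A.~A. Balkema, C. Kl\"uppelberg and S.~I. Resnick. Stability for multivariate exponential families. \emph{J. Math. Sci.} 106 (2001), 2777--2791.
\bibitem{BN} O. Barndorff-Nielsen. \emph{Information and Exponential Families in Statistical Theory}. Wiley, 1978.
\bibitem{BK} O.~E. Barndorff-Nielsen and C. Kl\"uppelberg. Tail exactness of multivariate saddlepoint approximations. \emph{Scand. J. Statist.} 26 (1999), 253--264.
\bibitem{Be} J.-P. Benz\'ecri. Sur les vari\'et\'es localement affines et localement projectives. \emph{Bull. Soc. Math. France} 88 (1960), 229--332.
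\bibitem{C} M. Casalis. The $2d+4$ simple quadratic natural exponential families on $\R^d$. \emph{Ann. Statist.} 24 (1996), 1828--1854.
\bibitem{NN} Yu. Nesterov and A. Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{P} A.~V. Pogorelov. On the improper convex affine hyperspheres. \emph{Geom. Dedicata} 1 (1972), 33--46.
\bibitem{S} H. Shima. Homogeneous Hessian manifolds. \emph{Ann. Inst. Fourier} 30 (1980), no.~3, 91--128.
\bibitem{V} E.~B. Vinberg. The theory of convex homogeneous cones. \emph{Trans. Moscow Math. Soc.} 12 (1963), 340--403.
\bibitem{ZN} A.~Yu. Zaigraev and A.~V. Nagaev. Abelian theorems, limit properties of conjugate distributions, and large deviations for sums of independent random vectors. \emph{Teor. Veroyatnost. i Primenen.} 48 (2003), 701--719.
\end{thebibliography}

\end{document}
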